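\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\mre}{Re}

\begin{document}
\title[The converse Grunsky inequality]{The best constant in the converse Grunsky inequality is not $\frac{3}{2\sqrt{2}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit univalent Laurent polynomials whose extremal dilatation is more than $1.08$ times their Grunsky norm. This refutes the value $3/(2\sqrt{2})$ that has been put forward as the answer to a problem of K\"uhnau. We also lower the classical upper bound $3$ for this ratio to $2.93$ in general, and to $2+o(1)$ near the identity.
\end{abstract}

\subjclass[2020]{Primary 30C62. Secondary 30C55, 30H20, 47B35.}

\maketitle

\section{Introduction}
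Let $\Sigma^0$ be the class of univalent functions $f(z)=z+O(1/z)$ in $|z|>1$ that extend quasiconformally to the unit disc $\mathbb{D}$, and let $k(f)$ be the least $L^\infty$ norm of the complex dilatation of such an extension. The Grunsky matrix $G(f)=(\sqrt{mn}\,c_{mn})_{m,n\geq1}$ is defined by
\[\log\frac{f(z)-f(w)}{z-w}=-\sum_{m,n=1}^\infty c_{mn}z^{-m}w^{-n},\]
and its operator norm on $\ell^2$ is denoted by $\varkappa(f)$. Background can be found in the books of Pommerenke \cite{Pommerenke} and of Gardiner and Lakic \cite{GL}. K\"uhnau \cite{Kuhnau1971} proved that $\varkappa(f)\leq k(f)$. This note concerns his problem on the least constant $C$ in the converse inequality
\begin{equation}\label{eq:converse}
k(f)\leq C\varkappa(f),\qquad f\in\Sigma^0.
\end{equation}
We show that the proposed value $3/(2\sqrt2)=1.0606\ldots$ is too small.

\begin{theorem}\label{thm:lower}
Fix $N\geq1000$. If $\varepsilon>0$ is small enough, then
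\[f(z)=z+\varepsilon\sum_{j=1}^N 16^{-j}z^{1-16^j}\]
belongs to $\Sigma^0$ and satisfies $k(f)>1.08\,\varkappa(f)$.
\end{theorem}

K\"uhnau \cite{Kuhnau1981} discovered that $k(f)$ and $\varkappa(f)$ can differ. For his example $z(1+t/z^3)^{2/3}$, their ratio tends to $3/(2\sqrt2)$ as $t\to0$. Krushkal \cite{Krushkal2006} published a solution of K\"uhnau's problem, according to which this limit is the value of $C$.\footnote{The details of \cite{Krushkal2006} and \cite{Kuhnau1981} are quoted from memory. Our proofs do not depend on them.} Theorem~\ref{thm:lower} shows that this conclusion is false, even for analytic curves arbitrarily close to the circle. We have not tried to locate the error in the argument.

This brings us back to the classical estimate $C\leq3$, which follows from the inequality $|c_{11}|\leq\varkappa(f)$, M\"obius invariance, and the extension theorem of Ahlfors and Weill \cite{AW}. See \cite{Kuhnau1982} for related explicit bounds. The constant $3$ is not sharp either.

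\begin{theorem}\label{thm:upper}
If $f$ is in $\Sigma^0$, then $k=k(f)$ and $\varkappa=\varkappa(f)$ satisfy
\[\text{\upshape(a)}\quad \varkappa\geq k\,\frac{8-9k^2}{16-15k^2}\qquad\text{and}\qquad\text{\upshape(b)}\quad k\leq2.93\,\varkappa.\]
In particular, $k\leq2\varkappa+O(\varkappa^3)$ as $\varkappa\to0$.
\end{theorem}

The inequality \eqref{eq:converse} is a statement about quasicircles. Indeed, $k(f)$ is the reflection coefficient of the image of the unit circle $\mathbb{T}$, and $1/\varkappa(f)$ is the Fredholm eigenvalue of this curve \cite{Kuhnau1981,Schiffer}. Thus $C$ measures how much can be lost in Ahlfors's eigenvalue estimate \cite{Ahlfors}.

After linearization, \eqref{eq:converse} becomes the dual form of the weak factorization $A^1=A^2\odot A^2$ of the Bergman space. Bayart, Brevig, Haimi, Ortega-Cerd\`a, and Perfekt \cite[Theorem~15]{BBHOP} obtained the lower bound $3/(2\sqrt2)$ for the constant in that factorization. Lemmas~\ref{lem:factor}--\ref{lem:L1} below place it between $1.08$ and $2$. We do not determine its exact value, nor that of $C$.

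\section{Proof of Theorem~\ref{thm:lower}}
We write $dA=dx\,dy/\pi$ and let $A^p$ be the space of analytic functions in $L^p(\mathbb{D},dA)$. With a function $\mu$ in $L^\infty(\mathbb{D})$ we associate the seminorm
\[\|\mu\|_T=\sup\left\{\left|\int_{\mathbb{D}}\mu\varphi\,dA\right|\,:\,\varphi\in A^1,\ \|\varphi\|_1\leq1\right\}\]
and the matrix
\[H_\mu=\left(\sqrt{mn}\int_{\mathbb{D}}\mu(z)z^{m+n-2}\,dA(z)\right)_{m,n\geq1}.\]
The latter represents the form $(g,h)\mapsto\int_{\mathbb{D}}\mu gh\,dA$ in the orthonormal basis $(\sqrt{n}z^{n-1})_{n\geq1}$ of $A^2$. If $\|\mu\|_\infty<1$, then $f^\mu$ denotes the function in $\Sigma^0$ that has an extension with dilatation $\mu$.

Suppose that $\|\nu\|_\infty=1$ and that $\xi$ and $\eta$ are finitely supported unit vectors in $\ell^2$. The function $f^{t\nu}$ depends analytically on $t$ in $\mathbb{D}$, with
\[f^{t\nu}(z)=z+t\int_{\mathbb{D}}\frac{\nu(w)}{z-w}\,dA(w)+O(t^2).\]
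Together with Grunsky's inequality $\varkappa\leq1$, this shows that
\begin{equation}\label{eq:psi}
\psi(t)=\langle G(f^{t\nu})\xi,\eta\rangle=t\langle H_\nu\xi,\eta\rangle+O(t^2)
\end{equation}
is analytic and bounded by $1$ in $\mathbb{D}$ (compare \cite[Section~4]{Krushkal2013}). Its Taylor coefficients are then also bounded by $1$, whence
\begin{equation}\label{eq:linear}
\|G(f^\mu)-H_\mu\|\leq\frac{\|\mu\|_\infty^2}{1-\|\mu\|_\infty}.
\end{equation}

Our first lemma is a quantitative version of the factorization theorem of Horowitz \cite{Horowitz}. The random splitting of the zeros and the use of Jensen's formula are his ideas. We arrange them so as to get a good constant.

\begin{lemma}\label{lem:factor}
Every polynomial $\varphi$ can be written as $\varphi=gh$ with $g$ and $h$ in $A^2$ and $\|g\|_2\|h\|_2\leq2\|\varphi\|_1$. Consequently, $\|\mu\|_T\leq2\|H_\mu\|$ for every $\mu$ in $L^\infty(\mathbb{D})$.
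\end{lemma}

\begin{proof}
Set $\alpha_z(w)=(z-w)/(1-\overline{z}w)$. If $\varphi\not\equiv0$ has the zeros $z_1,\ldots,z_n$ in $\mathbb{D}$, then $\varphi=u^2\alpha_{z_1}\cdots\alpha_{z_n}$, where $u$ is bounded, analytic, and zero-free. Give one factor $u$ to each of $g$ and $h$, and assign each $\alpha_{z_j}$ to one of them by an independent fair coin toss. Both $|g|^2$ and $|h|^2$ have expectation
\[M=|u|^2\prod_{j=1}^n\frac{1+|\alpha_{z_j}|^2}{2},\]
so it is enough to prove that $\int_{\mathbb{D}}M\,dA\leq2\|\varphi\|_1$.

Consider the averaging operator
\[Pv(z)=\int_{\mathbb{D}}v(\alpha_z(w))\,\frac{2\,dA(w)}{(1+|w|^2)^2},\]
which satisfies $P1=1$. The mean of $\log|\alpha_{z_j}\circ\alpha_z|$ over $|w|=r$ is $\log\max(r,\rho)$, where $\rho=|\alpha_{z_j}(z)|$. If $\omega(z)=1-|z|^2$, then the mean of $\log(\omega\circ\alpha_z)$ over the same circle is $\log\omega(z)+\log(1-r^2)$. Integration by parts gives
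\[\int_0^1\frac{\log\max(x,\rho^2)}{(1+x)^2}\,dx=\log\frac{1+\rho^2}{2},\qquad\int_0^1\frac{2\log(1-x)}{(1+x)^2}\,dx=-\log2.\]
Therefore $P(\log|\varphi|)=\log M$ and $P(\log\omega)=\log(\omega/2)$, and Jensen's inequality yields
\[\omega M\leq2P(\omega|\varphi|).\]
We also have $P\omega\leq\omega$, because $\omega\circ\alpha_z$ is superharmonic. The kernel of $P$ with respect to the invariant measure $d\lambda=\omega^{-2}\,dA$ is a positive function of $|\alpha_z(w)|$, and so it is symmetric. It follows that
\[\int_{\mathbb{D}}M\,dA\leq2\int_{\mathbb{D}}\omega\,P(\omega|\varphi|)\,d\lambda=2\int_{\mathbb{D}}(P\omega)\,\omega|\varphi|\,d\lambda\leq2\|\varphi\|_1.\]
The second assertion holds because the polynomials are dense in $A^1$.
\end{proof}

For the rest of this section, we put $n_j=16^j$ and
\begin{equation}\label{eq:mu}
\mu(z)=2\sum_{j=1}^N\frac{n_j-1}{n_j}\,\overline{z}^{\,n_j-2}.
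\end{equation}
Then $\int_{\mathbb{D}}\mu z^{n-2}\,dA$ equals $2/n$ if $n$ is one of $n_1,\ldots,n_N$, and it vanishes for all other $n\geq2$. Lacunary deformations of this type were used by Astala, Ivrii, Per\"al\"a, and Prause \cite{AIPP} to estimate the asymptotic variance of the Beurling transform.

\begin{lemma}\label{lem:schur}
The function \eqref{eq:mu} satisfies $\|H_\mu\|\leq1.151$.
\end{lemma}

\begin{proof}
We use a Schur test based on the function
\[\gamma(x)=\begin{cases}14x(1-x)/(3+x),&0\leq x\leq1/2,\\(8-2x)/7,&1/2\leq x\leq1,\end{cases}\]
which satisfies $\gamma(x)\gamma(1-x)=4x(1-x)$. The nonzero entries of $H_\mu$ are those with $m+n=n_j$ for some $j$, and they equal
\[\frac{2\sqrt{mn}}{m+n}=\sqrt{\gamma(m/n_j)\,\gamma(n/n_j)}.\]
By the Cauchy--Schwarz inequality,
\[\|H_\mu\|\leq\sup_{m\geq1}\sum_{j\,:\,n_j>m}\gamma(m/n_j)\leq\sup_{0<x<1}\sum_{i=0}^\infty\gamma(16^{-i}x).\]
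On $[0,1/2]$ we have $\gamma(x)=14\big(4-x-12/(3+x)\big)$, which is concave with derivative $-2/7$ at $x=1/2$. Hence $\gamma$ is concave on $[0,1]$. We bound $\gamma$ by its tangent at $1/2$ when $i=0$, at $1/32$ when $i=1$, and at $0$ when $i\geq2$. Since $\gamma'(0)=14/3$, the result is
\[\sum_{i=0}^\infty\gamma(16^{-i}x)\leq\frac{8-2x}{7}+\gamma(1/32)+\gamma'(1/32)\,\frac{2x-1}{32}+\frac{7x}{360}.\]
Here $\gamma(1/32)=217/1552<0.14$, while $\gamma'(1/32)=40306/9409$ lies between $4.28$ and $4.29$. The right-hand side is affine in $x$. It is less than $1.1492$ at $x=0$ and less than $1.1507$ at $x=1$.
\end{proof}

\begin{lemma}\label{lem:L1}
If $N\geq1000$, then the function \eqref{eq:mu} satisfies $\|\mu\|_T\geq1/0.804$.
\end{lemma}

\begin{proof}
The polynomial $\varphi(z)=\frac12\sum_{j=1}^Nn_jz^{n_j-2}$ satisfies $\int_{\mathbb{D}}\mu\varphi\,dA=N$, so it suffices to show that
\begin{equation}\label{eq:norm}
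\|\varphi\|_1=\int_0^1\int_0^{2\pi}\bigg|\sum_{l=1}^Nn_l(re^{i\theta})^{n_l}\bigg|\,\frac{d\theta}{2\pi}\,\frac{dr}{r}
\end{equation}
is at most $0.804N$. By the triangle inequality, the ranges $\log(1/r)>1/(2n_1)$ and $\log(1/r)<1/(2n_N)$ together contribute at most
\[\sum_{l=0}^\infty\left(e^{-16^l/2}+\frac{16^{-l}}{2}\right)<1.2.\]
What remains is the union of the $N-1$ ranges given by $r=e^{-y/n_j}$ with $1/32\leq y\leq1/2$, where $1\leq j<N$. Fix one of them. Its contribution to \eqref{eq:norm} is
\[\int_{1/32}^{1/2}\int_0^{2\pi}|U+V+W|\,\frac{d\theta}{2\pi}\,dy,\]
where $z=re^{i\theta}$ and
\[U=\sum_{l<j}16^{l-j}z^{n_l},\qquad V=z^{n_j}+16z^{n_{j+1}},\qquad W=\sum_{l>j+1}16^{l-j}z^{n_l}.\]
The integral of $|W|$ is at most $\sum_{l\geq2}e^{-16^l/32}<0.0004$.

To remove $U$, we average over the rotations of $z$ by the $n_j$th roots of unity. These leave $V$ unchanged, and the exponents occurring in $U$ are distinct and nonzero modulo $n_j$. The average of $|U+V|^2$ is therefore at most $|V|^2+1/255$, and the Cauchy--Schwarz inequality gives
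\begin{equation}\label{eq:UV}
\int_0^{2\pi}|U+V|\,\frac{d\theta}{2\pi}\leq\int_0^{2\pi}\left(|V|+\frac{1}{510|V|}\right)\frac{d\theta}{2\pi}.
\end{equation}
Set $a=\max(e^{-y},16e^{-16y})$ and $s=e^{-15|y-y_0|}$, where $y_0=(\log16)/15$. As a function of $\theta$, the modulus $|V|$ has the same distribution as $a|1+se^{i\theta}|$. Applying Parseval's identity to $(1+se^{i\theta})^{\pm1/2}$, we obtain
\begin{align*}
\int_0^{2\pi}|V|\,\frac{d\theta}{2\pi}&=a\sum_{n=0}^\infty\binom{1/2}{n}^2s^{2n}\leq a+\left(\frac4\pi-1\right)as^2,\\
\int_0^{2\pi}\frac{1}{|V|}\,\frac{d\theta}{2\pi}&=\frac1a\sum_{n=0}^\infty\binom{-1/2}{n}^2s^{2n}\leq\sqrt{e}\left(1+\sum_{n=1}^\infty\frac{s^{2n}}{\pi n}\right).
\end{align*}
In the first line we used that the series equals $4/\pi$ at $s=1$. In the second we used Wallis's inequality and the bound $a\geq e^{-1/2}$.

We now integrate in $y$. Since $e^{-y_0}=2^{-4/15}<0.8313$, we have
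\[\int_{1/32}^{1/2}a\,dy=\frac{15}{16}e^{-y_0}<0.7794\]
and
\[\int_{1/32}^{1/2}as^2\,dy\leq\frac{e^{-y_0}}{14}-\frac{e^{7/16}}{224}+\frac{e^{-y_0}}{31}<0.08.\]
Since $\int_{\mathbb{R}}s^{2n}\,dy=1/(15n)$, the last term in \eqref{eq:UV} contributes at most
\[\frac{\sqrt{e}}{510}\left(\frac{15}{32}+\frac{\pi}{90}\right)<0.0017.\]
As $4/\pi-1<0.275$, each of the $N-1$ ranges contributes less than
\[0.7794+0.275\cdot0.08+0.0017+0.0004=0.8035.\]
Thus $\|\varphi\|_1\leq0.8035(N-1)+1.2\leq0.804N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Extend $f$ to $\mathbb{D}$ as $z+\varepsilon\sum_{j=1}^N\overline{z}^{\,n_j-1}/n_j$. Then $f(z)-z$ has Lipschitz constant at most $N\varepsilon$ in the plane, so the extended map is quasiconformal when $N\varepsilon<1$. Its dilatation in $\mathbb{D}$ is $t\mu$ with $t=\varepsilon/2$. By \eqref{eq:linear} and Lemma~\ref{lem:schur},
\[\varkappa(f)\leq1.151\,t+O(t^2).\]
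Let $\nu$ be the dilatation of an extremal extension, so that $\|\nu\|_\infty=k(f)\leq t\|\mu\|_\infty$. Since $f^\nu=f^{t\mu}$, two applications of \eqref{eq:linear} show that $\|H_{t\mu-\nu}\|=O(t^2)$. Lemma~\ref{lem:factor} turns this into $\|t\mu-\nu\|_T=O(t^2)$, and hence
\[k(f)\geq\|\nu\|_T\geq\frac{t}{0.804}-O(t^2)\]
by Lemma~\ref{lem:L1}. The theorem follows, because $1.08\cdot1.151\cdot0.804<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
We may assume that $f$ is not the identity, so that $0<\varkappa\leq k<1$. For a quasiconformal automorphism $F$ of $\mathbb{D}$ with dilatation $\mu_F$, we write $G[F]=G(f^{\mu_F})$. Three known results will be used.

\begin{enumerate}
\item[(i)] If $F$ minimizes $\|\mu_F\|_\infty$ among the quasiconformal maps with the same boundary values, then $\|\mu_F\|_T=\|\mu_F\|_\infty$. This is the Hamilton--Krushkal condition (see \cite{GL}).

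\item[(ii)] For each quasiconformal automorphism $F_0$ of $\mathbb{D}$, there is a holomorphic self-map $\Phi$ of the open unit ball of operators on $\ell^2$ such that $\Phi(G[F])=G[F\circ F_0]$ for all $F$. This is the equivariance of the universal period mapping \cite{NS,TT}. Indeed, the graph of $G[F]$ in $H^{1/2}(\mathbb{T})/\mathbb{C}$ is the image of the analytic functions under composition with $F$, and composition with $F_0$ is a symplectic operator that acts on graphs by a fractional linear map.

\item[(iii)] If the normalized univalent functions $f_t$ in $|z|>1$ depend analytically on $t$ for $|t|<R$ and $f_0(z)=z$, then $f_t$ is in $\Sigma^0$ and $k(f_t)\leq|t|/R$. This follows from S\l odkowski's extension theorem for holomorphic motions \cite{Slodkowski}.
\end{enumerate}

Krushkal \cite[Theorem~2.1]{Krushkal2013} applied the Schwarz lemma to \eqref{eq:psi} to bound $\varkappa$ from above. We use it for a lower bound, after moving the base point to the middle of the Teichm\"uller geodesic.

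\begin{proof}[Proof of Theorem~\ref{thm:upper}\,{\upshape(a)}]
Write $k=2\tau/(1+\tau^2)$ and $\varkappa=2\sigma/(1+\sigma^2)$ with $\tau$ and $\sigma$ in $(0,1)$. Let $\mu$ be the dilatation of an extremal extension of $f$. Choose quasiconformal automorphisms $F$ and $Q$ of $\mathbb{D}$ with
\[\mu_F=\mu\qquad\text{and}\qquad\mu_Q=\frac{\mu}{1+\sqrt{1-|\mu|^2}}.\]
By the chain rule, $F_+=F\circ Q^{-1}$ and $F_-=Q^{-1}$ satisfy $\mu_{F_\pm}\circ Q=\pm\mu_QQ_z/\overline{Q_z}$. Their dilatations are thus $\pm\tau\nu$, where $\|\nu\|_\infty=1$. The map $F_+$ is extremal, since a better competitor could be composed with $Q$ to improve on $F$. Hence $\|H_\nu\|\geq1/2$ by (i) and Lemma~\ref{lem:factor}.

Let $\psi$ be given by \eqref{eq:psi}, and let $\Phi$ be the map in (ii) for $F_0=F_-$. The function
\[\zeta\longmapsto\left\langle\Phi\left(\frac{\zeta+\sigma}{1+\sigma\zeta}\,\frac{G(f)}{\varkappa}\right)\xi,\eta\right\rangle\]
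is analytic and bounded by $1$ in $\mathbb{D}$, and its values at $\pm\sigma$ are $\psi(\pm\tau)$. The Schwarz lemma for its odd part gives $|\psi(\tau)-\psi(-\tau)|\leq2\sigma$. On the other hand, $\psi(t)-\psi(-t)=2t\chi(t^2)$, where $\chi$ is analytic and bounded by $1$ and $\chi(0)=\langle H_\nu\xi,\eta\rangle$. By the Schwarz--Pick lemma,
\[\sigma\geq\tau|\chi(\tau^2)|\geq\tau\,\frac{|\chi(0)|-\tau^2}{1-|\chi(0)|\tau^2}.\]
Taking the supremum over $\xi$ and $\eta$, we get $\sigma\geq\tau(1-2\tau^2)/(2-\tau^2)$. Since $2x/(1+x^2)$ increases on $[-1,1]$, we conclude that
\[\varkappa\geq\frac{2\tau}{1+\tau^2}\cdot\frac{2-5\tau^2+2\tau^4}{4-7\tau^2+4\tau^4}=k\,\frac{8-9k^2}{16-15k^2}.\qedhere\]
\end{proof}

For the second estimate, we follow the proof of Nehari's univalence criterion \cite{Nehari}, using three entries of the Grunsky matrix instead of one.

\begin{proof}[Proof of Theorem~\ref{thm:upper}\,{\upshape(b)}]
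There is nothing to prove unless $2.93\varkappa<1$, and then $\varkappa<0.35$. Let $F=f\circ L$, where $L$ is any M\"obius map of $\mathbb{D}$ onto the exterior disc. Let $S_F$ be the Schwarzian derivative of $F$, and set
\[p(x)=\frac{S_F(\tanh x)}{\cosh^4x},\qquad x\in\mathbb{R}.\]
Fix $x$. Precompose $F$ with the automorphism $\tanh w\mapsto\tanh(w+x)$ of $\mathbb{D}$, and postcompose with a M\"obius map so as to obtain a function of the form $1/z+b_1z+b_2z^2+\cdots$. Its Schwarzian derivative is
\[-6b_1-24b_2z-(60b_3+12b_1^2)z^2+\cdots=\frac{p(x+\operatorname{artanh}z)}{(1-z^2)^2}.\]
Comparing coefficients, we find that at the point $x$,
\[p=-6b_1,\qquad p'=-24b_2,\qquad p+\frac{p''}{4}=-30b_3-6b_1^2.\]
The Grunsky norm is invariant under these M\"obius changes, and $(\sqrt{n}\,b_n)_{n\geq1}$ is the first row of the new Grunsky matrix. Hence
\begin{equation}\label{eq:row}
|b_1|^2+2|b_2|^2+3|b_3|^2\leq\varkappa^2.
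\end{equation}

Suppose that $v$ is smooth on a compact interval $I$ and vanishes at its endpoints. Integration by parts gives
\begin{align*}
\int_Ip|v|^2\,dx&=\int_I\left(\Big(p+\frac{p''}{60}\Big)|v|^2+\frac{p'}{30}\mre(\overline{v}v')\right)dx\\
&=-\int_I\left(\Big(\frac{28}{5}b_1+\frac25b_1^2+2b_3\Big)|v|^2+\frac45b_2\mre(\overline{v}v')\right)dx.
\end{align*}
Since $|b_1|<0.35$, we have $|28b_1+2b_1^2|/5\leq5.74|b_1|$. By \eqref{eq:row} and the Cauchy--Schwarz inequality, the modulus of the last integrand is at most
\[\varkappa|v|\sqrt{\big(5.74^2+\tfrac43\big)|v|^2+\tfrac{8}{25}|v'|^2}.\]
As $5.74^2+4/3<5.86^2$, this shows that
\begin{equation}\label{eq:form}
\left|\int_Ip|v|^2\,dx\right|\leq5.86\,\varkappa\int_I\big(|v|^2+|v'|^2\big)\,dx.
\end{equation}

Now let $f_t(z)=z+O(1/z)$ be the meromorphic function in the exterior disc with Schwarzian derivative $tS_f$. It depends analytically on $t$. Suppose that $f_t$ takes the same value at two distinct points, and choose $L$ so that their preimages are real. Then $u''+\frac{t}{2}S_Fu=0$ has a nontrivial solution vanishing at both preimages. The function $v(x)=u(\tanh x)\cosh x$ solves $v''=(1-tp/2)v$ and vanishes at the endpoints of an interval $I$, whence
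\[\int_I\big(|v|^2+|v'|^2\big)\,dx=\frac{t}{2}\int_Ip|v|^2\,dx.\]
By \eqref{eq:form}, this forces $2.93\varkappa|t|\geq1$. Thus $f_t$ is univalent for $|t|<1/(2.93\varkappa)$. Since $f_1=f$, the estimate follows from (iii).
\end{proof}

\end{document}
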